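# A short proof that generic potentials have hyperbolic orbits and invariant tori on every low energy level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enciso, Garzón and Peralta-Salas showed that, for a generic potential on the two-torus, every low energy level carries a positive measure set of invariant tori and any prescribed number of hyperbolic periodic orbits. We give a short proof that computes no resonant coefficient. Minimizing the action gives periodic orbits that are either hyperbolic or doubly degenerate. One application of Sard's theorem shows that, generically, no level has more than two of the second kind. The same argument gives infinitely many hyperbolic orbits on every low level.

## 1. Introduction

For $V\in C^\infty=C^\infty(\mathbb T^2)$ let
$$H_V(q,p)=\tfrac12|p|^2+V(q),\qquad \Sigma_V(h)=H_V^{-1}(\min V+h).$$

**Theorem A.** *There are an open dense set $\mathcal O\subset C^\infty$, a residual set $\mathcal V\subset\mathcal O$, and numbers $\delta(V,N)>0$, defined for $V\in\mathcal O$ and integers $N\ge0$, such that for every $h\in(0,\delta(V,N))$:*

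1. *if $V\in\mathcal O$, invariant two-tori fill a subset of positive measure of $\Sigma_V(h)$;*
2. *if $V\in\mathcal V$, then $\Sigma_V(h)$ contains at least $N$ hyperbolic and $N$ elliptic periodic orbits.*

*For each $N$, the function $\delta(\cdot,N)$ is locally bounded away from zero on $\mathcal O$.*

**Theorem B.** *The set $\mathcal V$ can be chosen so that $\Sigma_V(h)$ contains infinitely many hyperbolic periodic orbits for every $V\in\mathcal V$ and every $h\in(0,\delta(V,0))$.*

### Previous results

Theorem A contains the main theorem of Enciso, Garzón and Peralta-Salas [EGP, Theorem 1.1] and its elliptic complement [EGP, Theorem 5.1]. Theirs is the only earlier proof I know. It uses potentials with a rational frequency ratio in a special arithmetic class. It then follows a resonant coefficient through expansions of arbitrarily high order, in order to apply a subharmonic Melnikov method.

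Generic non-ergodicity goes back to Markus and Meyer [MM]. Bernard [Be] proved that, for a generic potential, all periodic orbits on one prescribed level are nondegenerate. This handles countably many levels, whereas the difficulty here is to handle all levels in an interval. Cheng and Zhou [CZ] and Kaloshin and Zhang [KZ, Appendix A] obtain generic hyperbolicity on intervals of energies, for orbits that minimize the action in a nonzero homology class of $\mathbb T^2$. Our orbits are contractible, and their projections may cross and retrace themselves. None of these results is used below.

### What is new

The new contributions are the proof of Theorem A (Sections 2–5) and the stronger Theorem B (Section 6).

Each resonance has an action function $S$ of one variable. At a minimum of $\pm S$, either the orbit is hyperbolic or $S''=S'''=0$. We do not try to exclude the second case. We only show that generically it does not occur for two unrelated orbits at the same energy. For this it suffices to move $S''$, and a perturbation of the form $f^2$ does so by positivity.

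The function $S$ comes from Birkhoff's classical fixed point argument (see [A, Appendix 9]), and its relation to the trace is also classical (see [MaM]). The vanishing of $S'''$ at a degenerate minimum is exploited in [CZ]. Perturbations vanishing to second order along an orbit are standard in bumpy metric theorems (see [Be]).

### The threshold

The threshold depends on $V$. The statement in [EGP] does not display this dependence, but the constant $\delta_0=(\varepsilon^*)^2h_0$ in its proof comes from the normal form of the given potential. This is the meaning that "low energy" must have. Rescaling momentum and time identifies the dynamics on $\Sigma_V(h)$ and $\Sigma_{V/j}(h/j)$. So a single threshold valid on a residual set $\mathcal V$ could be replaced by $+\infty$ on the residual set $\bigcap_{j\ge1}j\mathcal V$.

### Tools

Like [EGP], we use the Birkhoff normal form of order four and the twist theorem. We also use Sard's theorem in parametric form.

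**Twist theorem** (Moser [Mo]; for the measure statement see [P] or [FK]). *Let $F_0(x,v)=(x+c+\beta v,v)$, with $\beta\ne0$, on a closed annulus $(\mathbb R/2\pi\mathbb Z)\times[v_-,v_+]$. Every exact area-preserving map sufficiently $C^\infty$-close to $F_0$ has a set of positive area filled by smooth invariant graphs, on each of which it is conjugate to an irrational rotation.*

**Parametric Sard theorem** [GP, Ch. 2, §3]. *If $\Psi(\varepsilon,w)$ is a smooth submersion between finite-dimensional manifolds, with values in $\mathbb R^d$, then $0$ is a regular value of $\Psi(\varepsilon,\cdot)$ for almost every $\varepsilon$.*

## 2. A twist map on every low level

Consider potentials with a unique global minimum, at which the Hessian has eigenvalues $\omega_1^2,\omega_2^2$ with $0<\omega_1<\omega_2$ and $\omega_2/\omega_1\notin\{2,3\}$. They form an open dense set, and have no resonance of order at most four. In orthonormal eigencoordinates centred at the minimum, put
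$$q_j=\sqrt{2I_j/\omega_j}\,\sin\varphi_j,\qquad p_j=\sqrt{2\omega_jI_j}\,\cos\varphi_j .$$
After a local symplectic change of $(q,p)$, the Hamiltonian is in Birkhoff normal form [A, Appendix 7]:
$$H_V=\min V+\omega\cdot I+Q(I)+R .$$
Here $R$ is smooth in $(q,p)$ and is $O(|(q,p)|^5)$. The quadratic form $Q$ is the $\varphi$-average of $V_4+\frac12\{V_3,\chi\}$, where $V_d$ is the Taylor term of degree $d$ and the cubic $\chi$ solves $\{\omega\cdot I,\chi\}=-V_3$. Locally, the coordinate change and $Q$ depend continuously on $V$.

Let $\mathcal O$ be the set of these potentials with $Q(\omega_2,-\omega_1)\neq0$. It is open. It is also dense, because adding $\varepsilon q_1^4$ to $V$ near its minimum adds $3\varepsilon I_1^2/(2\omega_1^2)$ to $Q$.

Fix $V\in\mathcal O$ and a small $h>0$, and write
$$x=\varphi_1,\qquad y=I_1,\qquad s=\varphi_2,\qquad v=\omega_1y/h .$$
Below, $O(\cdot)$ also bounds the derivatives of each fixed order in $(x,v)$, uniformly in $s$ and locally uniformly in $V$.

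With $I=hJ$, the equation of $\Sigma_V(h)$ reads $\omega\cdot J+hQ(J)+O(h^{3/2})=1$. By the implicit function theorem, over $\frac14\le v\le\frac34$ the level is a graph $I_2=-K(x,y,s)$, on which $\dot s>0$, with
$$K=\frac{\omega_1y-h}{\omega_2}+\frac1{\omega_2}\,Q\Big(y,\frac{h-\omega_1y}{\omega_2}\Big)+O(h^{5/2}).$$
Orbits on this graph satisfy $dx/ds=K_y$ and $dy/ds=-K_x$. Let $P$ be the return map to the section $s=0$, lifted to $x\in\mathbb R$ by following orbits. It is the time-$2\pi$ map of the Hamiltonian $K$, so it is exact area-preserving.

**Lemma 1.** *For $V\in\mathcal O$ and $N\ge0$ there is $\delta(V,N)>0$, locally bounded away from zero in $V$, such that the following hold for $0<h<\delta(V,N)$.*

*(a) Invariant tori fill a subset of positive measure of $\Sigma_V(h)$.*

*(b) Some iterate $P^n=(X,Y)$ is defined on a strip $\mathbb R\times\Delta$, with $\Delta$ a compact interval, and satisfies $X_y\ne0$ and $\operatorname{tr}DP^n>0$ there. For $N+2$ consecutive integers $k$, the function $X-x-2\pi k$ is positive on one boundary line of the strip and negative on the other.*

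*Proof.* The equations of motion are
$$\frac{dx}{ds}=\frac{\omega_1}{\omega_2}+h(a+bv)+O(h^{3/2}),\qquad \frac{dv}{ds}=O(h^{3/2}),$$
where $a$ is a constant and $b=2Q(\omega_2,-\omega_1)/(\omega_1\omega_2^3)\ne0$. In the rotating angle $u=x-(\omega_1/\omega_2+ha)s$ and the slow time $\tau=hs$, they become
$$\frac{du}{d\tau}=bv+O(h^{1/2}),\qquad \frac{dv}{d\tau}=O(h^{1/2}).$$
Put $L=6\pi(N+3)/|b|$ and $n=\lfloor L/(2\pi h)\rfloor$. Apply Gronwall's inequality to this system and its variational equations on the fixed interval $0\le\tau\le L$. On the strip $\frac13\le v\le\frac23$ we obtain
$$P^n(x,v)=(x+c_h+bLv,\ v)+O(h^{1/2})\tag{1}$$
for some constant $c_h$. Across the strip, $bLv$ varies by $2\pi(N+3)$. This proves (b) for small $h$.

Since $c_h$ matters only modulo $2\pi$, the model maps in (1) lie in a compact family depending only on $N$. So the twist theorem applies to $P^n$ for all small $h$.

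Let $\Gamma$ be one of the resulting curves. By exactness, $P\Gamma$ meets $\Gamma$. The intersection is closed and $P^n$-invariant, and every $P^n$-orbit in $\Gamma$ is dense in $\Gamma$. Hence $P\Gamma=\Gamma$. The orbits through these curves form invariant tori, whose union has positive measure by Fubini's theorem. All estimates were locally uniform in $V$. ∎

This proves part 1 of Theorem A.

## 3. The action function

Fix $N$, a potential $V_0\in\mathcal O$, and an energy $E_0$ with $0<E_0-\min V_0<\delta(V_0,N)$. From now on, **keep the canonical coordinates $(\varphi,I)$ of $V_0$ fixed**.

For $(V,E)$ in an open neighbourhood $\mathcal N$ of $(V_0,E_0)$, the graph of Section 2 persists in the level $H_V=E$. Its return map $P=P_{V,E}$ still satisfies Lemma 1(b), with the same $n$, $\Delta$ and integers $k$, because these conditions are open.

The functions constructed below are smooth in all finite-dimensional variables, including $\varepsilon$ when $V$ is replaced by $V+\varepsilon_1W_1+\varepsilon_2W_2$. Their derivatives are jointly continuous in these variables and $V$. We write $\partial_W$ for the derivative with respect to $V$ in the direction $W$.

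Let $\gamma_\lambda$ be a smooth family of orbit segments of Hamiltonians $H_\lambda$, all of energy $E$. The first variation formula is
$$\frac{d}{d\lambda}\int_{\gamma_\lambda}I\cdot d\varphi=\big[I\cdot\partial_\lambda\varphi\big]_{\rm start}^{\rm end}-\int_{\gamma_\lambda}(\partial_\lambda H_\lambda)\,dt .\tag{2}$$
To check it, parametrize the segments by a fixed interval and integrate by parts. By Hamilton's equations, the interior term is $\int(H_I\cdot\partial_\lambda I+H_\varphi\cdot\partial_\lambda\varphi)\,dt$. Differentiating $H_\lambda=E$ along the family turns this into the last term of (2).

For integers $k$ and $\ell\ge1$, write $P^\ell=(X,Y)$. Call $z=(x_0,y_0)$ a **twist point of type $(k,\ell)$** if $P^\ell$ is defined near $z$ and
$$P^\ell(z)=z+(2\pi k,0),\qquad X_y(z)\ne0 .$$
Such a point lies on a periodic orbit, along which $\varphi_1$ and $\varphi_2$ advance in the ratio $k/\ell$. So different ratios give different orbits.

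Near $z$, the equation $X(x,y)=x+2\pi k$ has a unique solution $y=y(x)$, and this remains true for nearby $(V,E)$. Let $\gamma_x$ be the orbit segment from $(x,y(x))$ to its $\ell$-th return. Let $q^x(t)$, $0\le t\le T_x$, be its projection to the configuration torus. Define
$$S(x)=S(x;V,E)=\int_{\gamma_x}I\cdot d\varphi .$$
The segment runs from $\varphi=(x,0)$ to $\varphi=(x+2\pi k,2\pi\ell)$, so (2) gives
$$S'(x)=Y(x,y(x))-y(x),\qquad \partial_WS(x)=-\int_0^{T_x}W(q^x(t))\,dt .\tag{3}$$
Since $y'=(1-X_x)/X_y$ and $\det DP^\ell=1$,
$$X_y\,S''=X_yY_x+(Y_y-1)(1-X_x)=\operatorname{tr}DP^\ell-2 .\tag{4}$$

Call $z$ **flat** if $S''(x_0)=S'''(x_0)=0$, and let $\sigma$ be the sign of $X_y(z)$. At a degenerate local extremum the third derivative vanishes. So (4) gives:

> $(\ast)$ If $\sigma S$ has a local minimum at $x_0$, then either $z$ is flat, or $\operatorname{tr}DP^\ell(z)>2$ and its orbit is hyperbolic. At a local maximum, either $z$ is flat or $\operatorname{tr}DP^\ell(z)<2$.

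## 4. Generically, at most two orbits on a level are flat

Call two periodic orbits **unrelated** if they are distinct and are not exchanged by the time reversal $(q,p)\mapsto(q,-p)$. Among any three distinct orbits, two are unrelated.

**Lemma 2.** *Let $z,\tilde z$ be twist points of $P_{V,E}$ on unrelated orbits, with action functions $S,\tilde S$. Then there is $W\in C^\infty$ with $\partial_WS''(x_0)<0$ and $\partial_W\tilde S''(\tilde x_0)=0$.*

*Proof.* Let $q(t)$ and $\tilde q(t)$, $t\in\mathbb R$, be the projections of the two orbits. Put $T=T_{x_0}$ and $\xi(t)=\partial_xq^x(t)|_{x=x_0}$.

*Step 1: $\xi$ and $\dot q$ are linearly independent on some subinterval of $(0,T)$.* Otherwise $\xi=\mu(t)\dot q$ on an interval where $\dot q\ne0$. All the segments $\gamma_x$ have energy $E$, so there
$$0=\dot q\cdot\dot\xi+\nabla V(q)\cdot\xi=\dot\mu\,|\dot q|^2 .$$
Thus $\mu$ is constant, and $(\xi,\dot\xi)=\mu(\dot q,\ddot q)$ on that interval. Both sides solve the linearized equation, so they also agree at $t=0$. But at $t=0$ the left side is a nonzero vector tangent to the section, while $(\dot q,\ddot q)$ is transverse to it. This is a contradiction.

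*Step 2: isolating an arc.* The pairs of times at which $q$ crosses itself or $\tilde q$ transversally are isolated in $\mathbb R^2$, hence countable. Choose $t_0$ in the interval of Step 1 that is not such a crossing time.

Suppose that $r\in\{q,\tilde q\}$ satisfies $r(t_1)=q(t_0)$. Then $\dot r(t_1)$ is parallel to $\dot q(t_0)$, and it has the same length because the energies agree. So $\dot r(t_1)=\pm\dot q(t_0)$. Uniqueness for $\ddot q=-\nabla V(q)$ now gives $r(t_1+t)=q(t_0\pm t)$ for all $t$.

Since the orbits are unrelated, $\tilde q$ never visits $q(t_0)$. Moreover, every visit of $q$ to this point follows the same short embedded arc $\Lambda$. By periodicity and compactness, some open disc $D$ around $q(t_0)$ satisfies
$$D\cap q(\mathbb R)\subset\Lambda,\qquad D\cap\tilde q(\mathbb R)=\emptyset .$$

*Step 3: the perturbation.* Choose $f\in C_c^\infty(D)$ that vanishes on $\Lambda$ and has $df\neq0$ at $q(t_0)$. Put $W=f^2$. Since $f(q(t))=0$ for all $t$, differentiating the second formula in (3) twice gives
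$$\partial_WS''(x_0)=-2\int_0^T\big(df_{q(t)}\,\xi(t)\big)^2\,dt .$$
This is negative, because $\xi(t_0)$ is transverse to $\Lambda$. The support of $W$ misses $\tilde q(\mathbb R)$, so (3) also shows that $\partial_W\tilde S$ vanishes near $\tilde x_0$. ∎

Call a subset of $C^\infty\times\mathbb R^d$ **thin** if its projection to $C^\infty$ is meagre. Thinness is a local property: if each point of $Z$ has a neighbourhood whose intersection with $Z$ is thin, then $Z$ is thin. Indeed, the ambient space is separable and metrizable, so countably many of these neighbourhoods cover $Z$.

**Proposition 3.** *The set $\mathcal B$ of pairs $(V,E)\in\mathcal N$ for which more than two orbits contain flat twist points is thin.*

*Proof.* There are countably many types, so fix two of them. It suffices to prove thinness of the set $Z$ of tuples $(V,E,z_1,z_2)$ in which $z_1,z_2$ are flat twist points of these types on unrelated orbits.

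We work near one point of $Z$. By local uniqueness of $y(x)$, all nearby points of $Z$ are described by the same two action functions $S_1,S_2$. Put
$$\Psi_V(w)=\big(S_1''(x_1;V,E),\ S_2''(x_2;V,E)\big)\in\mathbb R^2,\qquad w=(x_1,x_2,E).$$
At a point of $Z$, flatness gives
$$\Psi_V=0,\qquad \partial_{x_1}\Psi_V=(S_1''',0)=0,\qquad \partial_{x_2}\Psi_V=(0,S_2''')=0 .$$
Only the derivative in $E$ remains. So $w$ is a *critical zero* of $\Psi_V$, meaning a zero at which the differential has rank less than two.

Lemma 2, used twice, gives $W_1,W_2$ for which the matrix $(\partial_{W_j}S_i'')$ is diagonal and invertible at the chosen point. It stays invertible for $V$ in an open neighbourhood $U$ of the chosen potential and $w$ in an open ball $B$ around the chosen value. Let $B'\subset B$ be a smaller concentric closed ball, and let
$$C=\{V\in U:\ \Psi_V\text{ has a critical zero in }B'\}.$$
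This set is closed in $U$, because $B'$ is compact.

For any $V\in U$, the map $(\varepsilon,w)\mapsto\Psi_{V+\varepsilon_1W_1+\varepsilon_2W_2}(w)$ is a submersion for small $\varepsilon$ and $w\in B$. By the parametric Sard theorem, $V+\varepsilon_1W_1+\varepsilon_2W_2\notin C$ for almost every small $\varepsilon$. So $C$ is nowhere dense.

Near the chosen point, $Z$ projects into $C$. Hence $Z$ is locally thin, and therefore thin. ∎

## 5. Proof of Theorem A

Let $(V,E)\in\mathcal N\setminus\mathcal B$, and let $k$ be one of the $N+2$ integers of Lemma 1(b). For $P^n=(X,Y)$, the equation $X(x,y)=x+2\pi k$ has a unique solution $y(x)$ in the interior of $\Delta$ for *every* $x$. So the action function $S$ is defined on all of $\mathbb R$ and is $2\pi$-periodic. By (3), its critical points give twist points of type $(k,n)$.

For each $k$, take a minimum of $\sigma S$. This gives $N+2$ distinct periodic orbits. At most two of them contain flat points, and by $(\ast)$ the others are hyperbolic. The maxima likewise give $N$ orbits with $0<\operatorname{tr}DP^n<2$, which are elliptic.

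Now let $\mathcal F_N$ be the set of all pairs $(V,E)$, with $V\in\mathcal O$ and $0<E-\min V<\delta(V,N)$, whose level has fewer than $N$ hyperbolic or fewer than $N$ elliptic orbits. Any point of $\mathcal F_N$ can serve as $(V_0,E_0)$ in Section 3, and we have just shown that then $\mathcal F_N\cap\mathcal N\subset\mathcal B$. So $\mathcal F_N$ is locally thin, and therefore thin.

Remove from $\mathcal O$ the projections of all the sets $\mathcal F_N$. What remains is the required residual set $\mathcal V$. ∎

## 6. Proof of Theorem B

Take $N=0$, so that Lemma 1(b) provides two integers $k$ and $k+1$. By the locality argument of Section 5, it suffices to find infinitely many hyperbolic orbits for each $(V,E)\in\mathcal N\setminus\mathcal B$. We use the minimizing periodic orbits of Birkhoff and of Aubry–Mather theory, and prove the facts about them that we need.

Write $P^n=(X,Y)$ and $\sigma=\operatorname{sign}X_y$. For $0\le x'-x\le2\pi$ there is a unique $y$ in the interior of $\Delta$ with $X(x,y)=x'+2\pi k$. Let $g(x,x')$ be $\sigma$ times the action of the corresponding orbit segment. Then $g(x+2\pi,x'+2\pi)=g(x,x')$, and by (2) its partial derivatives satisfy
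$$g_1=-\sigma y,\qquad g_2=\sigma Y,\qquad g_{12}=-\sigma/X_y<0 .$$
Fix $m\ge3$ and minimize
$$A=\sum_{i=0}^{m-1}g(x_i,x_{i+1})$$
over nondecreasing sequences with $x_{i+m}=x_i+2\pi$. These form a compact set modulo translation by $2\pi$, so a minimizer exists.

*The minimizer is an orbit.* Suppose that $x_{i-1}<x_i=\dots=x_j<x_{j+1}$ with $i<j$, and call the common value $x$. We are free to decrease $x_i$ or to increase $x_j$, so $\partial_iA\le0\le\partial_jA$. But $g_{12}<0$ gives
$$\partial_iA=g_2(x_{i-1},x)+g_1(x,x)>g_2(x,x)+g_1(x,x_{j+1})=\partial_jA,$$
a contradiction. So the minimizer is strictly increasing. It is therefore a critical point of $A$, with positive semidefinite Hessian $M$. The equations
$$g_2(x_{i-1},x_i)+g_1(x_i,x_{i+1})=0\tag{5}$$
say that consecutive segments join up. Their initial point $z=(x_0,y_0)$ thus satisfies $P^{nm}(z)=z+(2\pi(km+1),0)$.

*The point $z$ is a twist point.* For $0\le i\le m$, let $\eta_i$ be the $y$-derivative at $z$ of the first component of $P^{ni}$. Then $\eta_0=0$ and $\eta_1\neq0$. Suppose that $\eta_m=0$, and put $\eta=(\eta_0,\dots,\eta_{m-1})$.

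Equation (5) holds for $0<i<m$ along every nearby orbit. Differentiating it gives $(M\eta)_i=0$ for these $i$, so $\eta^{\mathsf T}M\eta=0$. The off-diagonal entries of $M$ are nonpositive, so the vector $|\eta|$ of absolute values satisfies $|\eta|^{\mathsf T}M|\eta|\le0$. As $M$ is positive semidefinite, $M|\eta|=0$. But $(M|\eta|)_0\le M_{01}|\eta_1|<0$, a contradiction. So $\eta_m\ne0$, and $z$ is a twist point of type $(km+1,nm)$.

*Conclusion.* Let $S$ be the action function of $z$. By additivity of the action, $\sigma S(x)$ is the value of $A$ on the sequence determined by $\gamma_x$. Hence $\sigma S$ has a local minimum at $x_0$.

To apply $(\ast)$ we must check that $\eta_m$ has sign $\sigma$. We know that $\sigma\eta_1>0$. Suppose that $j\le m$ is the first positive index with $\sigma\eta_j\le0$. Define $\zeta\in\mathbb R^m$ by $\zeta_i=\sigma\eta_i$ for $0<i<j$ and $\zeta_i=0$ otherwise. The differentiated equations (5) give
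$$\zeta^{\mathsf T}M\zeta=-g_{12}(x_{j-1},x_j)\,\eta_{j-1}\eta_j\le0 .$$
So $M\zeta=0$, which contradicts $(M\zeta)_0\le M_{01}\zeta_1<0$. Thus $\sigma\eta_m>0$.

By $(\ast)$, the point $z$ is flat or its orbit is hyperbolic. The ratios $(km+1)/(nm)$, $m\ge3$, are all different, so we have infinitely many distinct orbits. Since $(V,E)\notin\mathcal B$, all but at most two of them are hyperbolic. ∎
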